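\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Msh}{M_{\rm shadow}}
\newcommand{\ph}{{\rm ph}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Quantitative Black Hole Imaging under the Null Energy Condition:\\
Monotonicity and Rigidity of the Lensing Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass of a black hole can be triangulated by fitting the Schwarzschild metric separately to weak deflection, to an Einstein ring, and to the shadow. A recent laboratory built on the {\it Black Hole Vision} application uses the agreement of these probes as a consistency check. This paper turns the check into a theorem, valid for every static, spherically symmetric, asymptotically flat black hole that obeys the null energy condition. We prove that the Schwarzschild mass fitted to the exact deflection angle is a nondecreasing function of the impact parameter, rising from the shadow mass to the ADM mass. Its growth rate is bounded below in terms of the null energy along the ray. The probes are therefore always ordered, and exact agreement of any two forces the metric to be Schwarzschild down to the deeper of the two rays. Known energy-condition bounds at the photon sphere are thereby extended to images of every finite order. In particular, Darwin's strong-deflection formula yields a sharp universal lower bound on the distance of an image from the critical curve, and the Schwarzschild black hole is the least magnifying lens of a given shadow size. We also prove a stability estimate and treat observers and sources at finite distances.
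\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Mass Triangulation to Model-Independent Bounds}

The images formed by light that circles a black hole have been studied since the work of Darwin \cite{darwin,bozza}. The Event Horizon Telescope has now resolved horizon scales \cite{eht}, and the proposed {\it Black Hole Explorer} aims at the photon ring \cite{bhex}. The {\it Black Hole Vision} (BHV) application renders the same optics on a smartphone \cite{berens}.

Burko \cite{burko} used BHV for a quantitative laboratory whose central result is a mass triangulation. Masses fitted to the weak-field slope, the critical curve, the $180^\circ$ Einstein ring, and the capture boundary were reported to agree within their errors. That work presents the agreement as an internal check of a code that assumes the Schwarzschild metric. For a lens whose metric is unknown, two questions remain. In which ways can the probes disagree? What does their agreement imply about the spacetime?

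Energy conditions give partial answers at the photon sphere. Following Refs.~\cite{hod,cgp,lulyu}, Yang and L\"u \cite{yanglu} proved that the critical impact parameter obeys $b_c\le3\sqrt3M$ under the weak and strong energy conditions. Here $M$ is the ADM mass, and equality holds only for a Schwarzschild exterior. Gallo and M\"adler \cite{gallo} obtained a bound equivalent to $\gamma\le\pi$ on the Lyapunov exponent per half orbit. Kumar Walia, Georgiev, and Chan \cite{walia} developed such bounds into observational tests, and there are extensions to higher dimensions \cite{fusong} and to a class of rotating metrics \cite{leegwak}.

These bounds concern the circular photon orbit, which is the limit of infinite image order. An instrument records images of low order. Such images have been studied in parametrized families of metrics and through asymptotic scaling laws \cite{bozza,wielgus,kocherlakota}. In the weak field there is also a general fact: the deflection is $4M_{\rm proj}(b)/b$, and the projected mass $M_{\rm proj}$ grows with $b$ when the surface density is nonnegative \cite{sef}. We are not aware of an earlier strong-field version of this statement.

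\subsection{Objectives and Main Result}

Let $\cM(b)$ be the mass of the Schwarzschild black hole that deflects the ray of impact parameter $b$ by exactly the observed angle. Our main result is that the null energy condition (NEC) alone makes $\cM$ nondecreasing on the whole range $b_c<b<\infty$. For the probes of Ref.~\cite{burko} this gives
\begin{equation}
\Msh\le M_{\rm ring}\le M_{\rm slope}=M .
\label{chain}
\end{equation}
Every other image has its place in the same chain, and equality between any two members is rigid. The Yang--L\"u bound is the comparison of the two ends of the chain, obtained here from a weaker hypothesis. All results are analytical, and we use $G=c=1$.

\subsection{Overview of this paper}

Section~\ref{s:mass} defines the probes and states the theorem. Section~\ref{s:jac} proves it by estimating the lensing Jacobian, and Section~\ref{s:int} integrates the estimate. Section~\ref{s:ring} treats the photon ring, and Section~\ref{s:hair} rigidity and stability. Up to that point the observer and the sources are at infinity. Section~\ref{s:sys} allows finite distances and shows that the NEC cannot be dropped. Section~\ref{s:end} summarizes.

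\section{Mass Calibration of a General Static Black Hole}
\label{s:mass}

\subsection{The Orbit Equation}

Consider the metric
\begin{equation}
ds^2=-N^2f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2 ,
\end{equation}
with photon potential $V=N^2f/r^2$. Let $\rho$, $P_r$, and $P_t$ be the energy density and the radial and tangential pressures. Except on $P_r$, subscripts $r$ and $y$ denote derivatives. We call the spacetime {\it admissible} if $N$ and $f$ are smooth and positive for $r\ge r_\ph$ and the following hold.
\begin{enumerate}
\item[(i)] $f=1-2M/r+O(r^{-1-\nu})$ and $N=1+O(r^{-1-\nu})$ for some $\nu>0$, and these expansions may be differentiated twice.
\item[(ii)] $V_r=0$ at $r_\ph$, and $V_r<0$ for $r>r_\ph$.
\item[(iii)] $\rho+P_r\ge0$ and $\rho+P_t\ge0$ for $r\ge r_\ph$.
\end{enumerate}
Condition (ii) identifies the outermost photon sphere, which every black hole satisfying (i) possesses. Its image is the critical curve, of radius $b_c=V(r_\ph)^{-1/2}$. As in Ref.~\cite{yanglu}, we call $b_c$ the shadow radius even if there are further photon spheres inside. Condition (iii) is the NEC. Nothing is assumed for $r<r_\ph$.

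Two combinations of Einstein's equations are needed:
\begin{align}
\frac{N_r}{N}&=\frac{4\pi r}{f}(\rho+P_r),\label{e1}\\
1+\frac1{2N}\frac{d}{dr}\left(\frac{r^4V_r}{N}\right)&=8\pi r^2(\rho+P_t).\label{e2}
\end{align}
We replace the usual variable $1/r$ by
\begin{equation}
y=\int_r^\infty\frac{N(\tilde r)}{\tilde r^2}\,d\tilde r .
\end{equation}
With $p=1/b$, and a prime for the derivative with respect to the azimuth $\phi$, null geodesics obey
\begin{equation}
y'^2+V(y)=p^2 .
\label{energy}
\end{equation}
Define $m(y)$ by $V_y=2y-6my^2$. A ray arriving from infinity then satisfies
\begin{equation}
y''+y=3\,m(y)\,y^2,\qquad y(0)=0,\quad y'(0)=p .
\label{orbit}
\end{equation}
This is the Schwarzschild orbit equation with a running mass. By (i), $V=y^2-2My^3+O(y^{3+\nu})$ together with two derivatives. Hence $V$ is $C^2$ on $[0,y_\ph]$ and $m(0)=M$.

\begin{lemma}\label{l:m}
In an admissible spacetime,
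\begin{equation}
\eta\equiv-3y^2m_y\ \ge\ 8\pi r^2(\rho+P_t)\ \ge\ 0 .
\end{equation}
Thus $m$ is nonincreasing. Moreover $m>0$, and $3my<1$ for $y<y_\ph$.
\end{lemma}

\pf The definition of $m$ gives $\eta=1+V_{yy}/2-V_y/y$. The left side of Eq.~(\ref{e2}) equals $1+V_{yy}/2-rV_y/N$. Therefore
\begin{equation}
\eta=8\pi r^2(\rho+P_t)+\left(\frac rN-\frac1y\right)V_y .
\label{eta}
\end{equation}
By Eq.~(\ref{e1}), $N$ is nondecreasing in $r$, so $N/r\le y\le1/r$. By (ii), $V_y=2y(1-3my)$ is positive for $0<y<y_\ph$. The last term of Eq.~(\ref{eta}) is thus nonnegative. Finally, $m\ge m(y_\ph)=1/(3y_\ph)>0$. \epf

When $N\equiv1$, $m$ coincides with a mass function that Yang and L\"u showed to be monotone under the NEC \cite{yanglu}. The purpose of the variable $y$ is to let one monotone function govern the entire orbit for general $N$.

\subsection{The Einstein Ring Mass ($M_{\rm ring}$)}

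For $b>b_c$, let $T(p)$ be the azimuth of the turning point. The ray sweeps the angle $\psi=2T$ and is deflected by $\psi-\pi$. Since $y''(T)<0$, the function $T$ is $C^1$.

For a Schwarzschild black hole of mass $\mu$, the sweep is $\Phi(\mu/b)$, where
\begin{equation}
\Phi(s)=\sum_{n=0}^\infty A_ns^n,\qquad
A_n=\frac{2^n\sqrt\pi\,\Gamma\!\left(\frac{3n+1}2\right)}{n!\,\Gamma\!\left(\frac n2+1\right)} .
\label{series}
\end{equation}
This all-orders expansion is known \cite{sasaki}. It follows by setting $w=y\sqrt{1-2\mu y}$ in the sweep integral and expanding $dy/dw$ by Lagrange inversion. One has $A_0=\pi$, $A_1=4$, and, by Stirling's formula, $A_n\sim27^{n/2}/n$. Hence $\Phi$ is increasing and convex, and it maps $(0,1/\sqrt{27})$ onto $(\pi,\infty)$.

Multiplying Eq.~(\ref{orbit}) by $\sin\phi$ and integrating gives
\begin{equation}
-y(T)\cos T=3\int_0^Tmy^2\sin\phi\,d\phi .
\label{weak}
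\end{equation}
This excludes $T\le\pi/2$. There is therefore a unique positive $C^1$ function $\cM(b)$, the {\it lensing mass}, such that
\begin{equation}
\psi(b)=\Phi\big(\cM(b)/b\big).
\label{def}
\end{equation}
The ring probe of Ref.~\cite{burko} corresponds to the value $M_{\rm ring}$ of $\cM$ at a ray with $\psi=2\pi$. Ratios of lensing masses do not depend on the length scale assigned to the screen.

\subsection{The Lensing Slope Mass ($M_{\rm slope}$)}

As $p\to0$, $y/p\to\sin\phi$ and $T\to\pi/2$. Equation~(\ref{weak}) then gives $\psi=\pi+4Mp+o(p)$, so that
\begin{equation}
M_{\rm slope}\equiv\lim_{b\to\infty}\cM(b)=M .
\end{equation}

\subsection{The Critical Curve Mass ($\Msh$)}

As $b\downarrow b_c$, the sweep diverges because $V_y(y_\ph)=0$. Equation~(\ref{def}) gives
\begin{equation}
\Msh\equiv\lim_{b\downarrow b_c}\cM(b)=\frac{b_c}{3\sqrt3}.
\end{equation}
For a black hole with a single photon sphere, the capture probe of Ref.~\cite{burko} measures this same quantity. We set $\cM(b_c)=\Msh$ and $\cM(\infty)=M$.

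\subsection{Synthesis of the Probes}

\begin{theorem}\label{t:main}
In an admissible spacetime, for every $b>b_c$,
\begin{equation}
\frac{d\ln\cM}{d\ln b}\ \ge\ \min\{1,I(b)\}\ \ge\ 0 ,
\label{main}
\end{equation}
where, with $\eta$ evaluated along the ingoing half of the ray,
\begin{equation}
I(b)=\frac2{\sinh\psi}\int_0^{\psi/2}\eta\,\sinh^2\!\phi\,d\phi .
\end{equation}
In particular, $\Msh\le\cM(b_1)\le\cM(b_2)\le M$ whenever $b_c<b_1<b_2$.
\end{theorem}

No smallness of the matter is assumed. The sweep $\psi(b)$ itself need not be monotone, so radial caustics are allowed.

\section{The Lensing Jacobian and the Proof of Monotonicity}
\label{s:jac}

The theorem does not follow from Lemma~\ref{l:m} by a pointwise comparison, because $m-\cM(b)$ in general changes sign along the ray. We compare the radial Jacobi fields of two rays instead, using the classical identities of Sturm and Picone \cite{swanson}.

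\subsection{The Matched Schwarzschild Ray}

Fix $b$ and put $\mu=\cM(b)$. Let $z$ solve $z''+z=3\mu z^2$ with $z(0)=0$ and $z'(0)=p$. By Eq.~(\ref{def}), $y$ and $z$ both increase on $[0,T]$ and turn at $T$. Write
\begin{equation}
x=m(y)\,y,\qquad x_S=\mu z,\qquad W=y'z-yz' .
\end{equation}
Both $x$ and $x_S$ lie in $(0,1/3)$ for $0<\phi\le T$. We have $W(0)=W(T)=0$ and
\begin{equation}
W'=3(x-x_S)\,yz=3yz^2\left(m\,\frac yz-\mu\right).
\label{Wp}
\end{equation}

\begin{lemma}\label{l:W}
$W\ge0$ on $[0,T]$. Consequently $y\ge z$ on $[0,T]$, and $x(T)\le x_S(T)$.
\end{lemma}

\pf Suppose that $W<0$ on an interval and vanishes at its two ends. There $(y/z)'=W/z^2<0$, while $m(y(\phi))$ is positive and nonincreasing. Thus $m\,y/z$ decreases strictly. By Eq.~(\ref{Wp}), $W'$ can change sign only from positive to negative. A function with this property that vanishes at both ends cannot be negative between them, a contradiction.

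It follows that $y/z$ is nondecreasing from its initial value 1. Also $W\ge0$ and $W(T)=0$ give $W'(T)\le0$, which is the last assertion. \epf

Put $F=-y''(T)=y(T)[1-3x(T)]$ and $F_S=-z''(T)$. Lemma~\ref{l:W} gives
\begin{equation}
F\ge F_S>0 .
\label{FF}
\end{equation}

\subsection{The Radial Jacobi Field}

The field $K=\partial y/\partial p$ satisfies
\begin{equation}
K''+(1-6x+\eta)K=0,\quad K(0)=0,\ K'(0)=1 .
\end{equation}
Differentiating Eq.~(\ref{energy}) with respect to $p$ gives $y'K'-y''K=p$. Hence $(K/y')'=p/y'^2$ before the turning point, and $K(T)=p/F$. So $K>0$ on $(0,T]$. Differentiating $y'(T(p))=0$ gives
\begin{equation}
\frac{dT}{dp}=\frac{K'(T)}F=\frac{pH}{F^2},\qquad H\equiv\frac{K'(T)}{K(T)} .
\label{dT}
\end{equation}

The same formulas hold for $K_S=\partial z/\partial p$ at fixed $\mu$, which solves $K_S''+(1-6x_S)K_S=0$. They define $H_S$ and give $\mu\Phi'(\mu p)/2=pH_S/F_S^2$. Differentiating $2T=\Phi(p\cM)$ and dividing by this expression, we find
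\begin{equation}
1-\frac{d\ln\cM}{d\ln b}=\frac{F_S^2}{F^2}\,\frac H{H_S}.
\label{ratio}
\end{equation}
Note that $H_S>0$, because $\Phi'>0$. It remains to bound $H/H_S$.

\subsection{The Tidal Contribution}

Let $L$ solve the Jacobi equation without its matter term:
\begin{equation}
L''+(1-6x)L=0,\quad L(0)=0,\ L'(0)=1 .
\end{equation}
Since $y''+(1-3x)y=0$, we have $[y^2(L/y)']'=3xyL$. Thus $L/y$ increases from its initial value $1/p$ for as long as $L>0$, and hence on all of $(0,T]$. Likewise $K_S/z$ is positive and increasing. The product $Q=LK_S/(yz)$ is therefore increasing.

By Eq.~(\ref{Wp}),
\begin{equation}
(L'K_S-LK_S')'=6(x-x_S)LK_S=2W'Q .
\end{equation}
Integrate by parts and apply Lemma~\ref{l:W}. With $H_L=L'(T)/L(T)$, this gives
\begin{equation}
L(T)K_S(T)\,(H_L-H_S)=-2\int_0^TWQ'\,d\phi\le0 .
\label{HL}
\end{equation}

\subsection{The Matter Contribution}

The difference $D=L'/L-K'/K$ obeys Picone's identity $(L^2D)'=L^2(\eta+D^2)$, and $L^2D\to0$ as $\phi\to0$. Hence
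\begin{equation}
H_L-H\ge\int_0^T\eta\,\frac{L(\phi)^2}{L(T)^2}\,d\phi .
\label{picone}
\end{equation}
Because $x<1/3$, we have $L''\le L$. It follows that $L'\sinh\phi-L\cosh\phi\le0$, so $L/\sinh\phi$ is nonincreasing and
\begin{equation}
\frac{L(\phi)}{L(T)}\ge\frac{\sinh\phi}{\sinh T}.
\end{equation}
The same argument for $K_S$ gives $H_S\le\coth T$. Combining these facts with Eqs.~(\ref{HL}) and (\ref{picone}),
\begin{equation}
\frac H{H_S}\le1-\frac{\int_0^T\eta\sinh^2\!\phi\,d\phi}{\sinh T\cosh T}=1-I .
\end{equation}
By Eq.~(\ref{FF}), the right side of Eq.~(\ref{ratio}) is at most $\max\{0,1-I\}$. This proves Theorem~\ref{t:main}. \epf

\subsection{Areal Magnification}

The Jacobian of the lens map, measured as screen area per unit solid angle of the source sky, is $J=b\,|db/d\psi|/|\sin\psi|$. For a Schwarzschild black hole of mass $\mu$ it has the form $\mu^2J_1(\psi)$.

\begin{corollary}\label{c:mag}
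Let $\psi>\pi$ and $\sin\psi\ne0$. Every image of sweep $\psi$ with $d\psi/db\le0$ satisfies
\begin{equation}
J\ \ge\ \cM(b)^2J_1(\psi)\ \ge\ \Msh^2J_1(\psi).
\end{equation}
At least one such image exists for each $\psi$.
\end{corollary}

\pf Let $\epsilon=d\ln\cM/d\ln b$. Equation~(\ref{def}) gives $J=\cM^2J_1/|1-\epsilon|$, and shows that $d\psi/db\le0$ exactly when $\epsilon\le1$. Theorem~\ref{t:main} gives $\epsilon\ge0$ and $\cM\ge\Msh$. Since $\psi(b)$ runs from $\infty$ to $\pi$, every sweep is attained, and the largest $b$ attaining it has $d\psi/db\le0$. \epf

At a fixed shadow size, the Schwarzschild black hole thus minimizes the total magnification at each image order and each source direction.

\section{Integral Bounds on the Lens Map}
\label{s:int}

Two probes control all the rays between them. If $b_c\le b_1<b<b_2\le\infty$, Theorem~\ref{t:main} gives
\begin{equation}
\Phi\!\left(\frac{\cM(b_1)}b\right)\le\psi(b)\le\Phi\!\left(\frac{\cM(b_2)}b\right),
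\label{sandwich}
\end{equation}
where $\Phi=\infty$ beyond its domain. In particular, the exact deflection lies between those of two Schwarzschild black holes, one with the same shadow and one with the same ADM mass. Integrating Eq.~(\ref{main}) also bounds the matter that the intervening rays encounter:
\begin{equation}
\int_{b_1}^{b_2}\min\{1,I(b)\}\,\frac{db}b\le\ln\frac{\cM(b_2)}{\cM(b_1)} .
\end{equation}

As an illustration, Ref.~\cite{burko} quotes $\Msh=1.9418\pm0.0005$~mm and $M_{\rm ring}=1.940\pm0.019$~mm. Suppose an unknown admissible lens returned these values, with the errors read as hard limits. Then $M_{\rm ring}/\Msh<1.01$. Each of the infinitely many images between the ring and the critical curve would have a radius within one percent of the Schwarzschild prediction for mass $\Msh$.

\section{Photon Ring Instability}
\label{s:ring}

\subsection{A Universal Bound at Every Order}

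For the Schwarzschild metric, Darwin's limit \cite{darwin,bozza} states that $(1-b_c/b)\,e^\psi\to C$ as $b\downarrow b_c$, where
\begin{equation}
C=216\,(7-4\sqrt3)\approx15.51 .
\end{equation}
This asymptotic formula becomes an inequality for all admissible spacetimes and all angles.

\begin{corollary}\label{c:darwin}
Every ray with $b>b_c$ satisfies
\begin{equation}
1-\frac{b_c}b>C\,e^{-\psi}.
\label{gap}
\end{equation}
The constant $C$ cannot be increased.
\end{corollary}

\pf Put $\sigma=b_c/b$. By Eq.~(\ref{sandwich}), $\psi\ge\Phi(\sigma/\sqrt{27})$. For $n\ge1$ let $d_n=nA_n27^{-n/2}$. Equation~(\ref{series}) gives
\begin{equation}
\frac{d_{n+2}}{d_n}=\frac{(3n+1)(3n+5)}{9n(n+2)}>1 .
\end{equation}
Since $d_n\to1$, every $d_n$ is less than 1. Therefore
\begin{equation}
\Phi\!\left(\frac\sigma{\sqrt{27}}\right)+\ln(1-\sigma)=\pi-\sum_{n\ge1}\frac{1-d_n}n\,\sigma^n
\end{equation}
decreases strictly with $\sigma$. By Darwin's limit it tends to $\ln C$ as $\sigma\uparrow1$. This proves Eq.~(\ref{gap}), and the Schwarzschild metric shows that $C$ is optimal. \epf

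For example, the $180^\circ$ ring lies at least $2.9\%$ outside the critical curve. The first relativistic Einstein ring, $\psi=3\pi$, lies at least $0.125\%$ outside it. Neither statement requires a mass or a distance.

\subsection{Low-Order Echoes and the Lyapunov Exponent}

Linearizing Eq.~(\ref{orbit}) at $3my=1$ recovers the known exponent per half orbit, $\gamma=\pi\sqrt{1-\eta(y_\ph)}$ \cite{gallo,walia}. For a nondegenerate photon sphere, $\ln(1-b_c/b)\sim-\gamma\psi/\pi$. The bound $\gamma\le\pi$ is therefore the limit $\psi\to\infty$ of Eq.~(\ref{gap}). The finite-order form matters because, without a model, low-order echoes do not determine $\gamma$.

\begin{proposition}\label{p:nogo}
Fix $M>0$, $\psi_{\max}<\infty$, and $\gamma\in(0,\pi]$. There is an admissible spacetime with Lyapunov exponent $\gamma$ whose images with $\psi\le\psi_{\max}$ are exactly those of the Schwarzschild black hole of mass $M$. Its shadow radius can be taken arbitrarily close to $3\sqrt3M$.
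\end{proposition}

\pf Take $N\equiv1$, so that the NEC reduces to $\eta\ge0$. Put $\eta_0=1-\gamma^2/\pi^2$ and choose $a$ with $\eta_0<3Ma<1$. Let $\eta$ be smooth and nondecreasing, equal to 0 for $y\le a$ and to $\eta_0$ for $y\ge1/(3M)$. Together with $m(0)=M$ this fixes the metric.

The function $X=3my$ obeys $X_y=(X-\eta)/y$, so $(X-\eta_0)/y$ is nondecreasing. Also $X\le3My$. Hence $X$ first reaches 1 at a point $y_\ph$ with
\begin{equation}
\frac1{3M}\le y_\ph\le\frac{a\,(1-\eta_0)}{3Ma-\eta_0},
\end{equation}
and there $\eta=\eta_0$, as required.

Let $a\uparrow1/(3M)$. Then $y_\ph\to1/(3M)$ and $b_c\to3\sqrt3M$. A scattered ray that reaches $y=a$ sweeps at least $2\int_0^a(b_c^{-2}-y^2+2My^3)^{-1/2}dy$, in this spacetime and in the Schwarzschild one. This angle diverges in the limit, so it eventually exceeds $\psi_{\max}$. All other rays remain where the two metrics agree. \epf

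\section{Rigidity and the No-Hair Test}
\label{s:hair}

A circular shadow is common to all spherical metrics, and $\gamma=\pi$ does not single out the Schwarzschild metric either \cite{walia}. Agreement of two mass probes does.

\begin{corollary}\label{c:rigid}
Let $b_c\le b_1<b_2\le\infty$. Then $\cM(b_1)=\cM(b_2)$ if and only if the metric is Schwarzschild everywhere outside the turning point of the ray $b_1$. For $b_1=b_c$, this is the whole exterior of the photon sphere.
\end{corollary}

\pf Equality and Theorem~\ref{t:main} give $I=0$ on $(b_1,b_2)$. So $\eta=0$ outside the stated radius, and there $m=M$ and $V=y^2-2My^3$. Both terms of Eq.~(\ref{eta}) vanish. Since
\begin{equation}
\frac rN-\frac1y=-\frac d{dy}\ln(ry)
\label{ry}
\end{equation}
and $ry\to1$ at infinity, we get $y=1/r$ and $N=1$. The converse is immediate. \epf

The equality $M_{\rm ring}=\Msh$ compares two radii only about $3\%$ apart on the screen, yet it fixes the metric out to infinity. It does not require an independent measurement of the ADM mass, which the rigidity statement of Ref.~\cite{yanglu} does.

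When the two ends of the chain nearly agree, the metric is nearly Schwarzschild. In the coordinate $y$ it reads
\begin{equation}
ds^2=r^2\left(-V\,dt^2+\frac{dy^2}V+d\Omega^2\right),
\end{equation}
so it suffices to control $V(y)$ and $r(y)$.

\begin{proposition}\label{p:stab}
Let $\delta=M^2/\Msh^2-1$. Wherever $k=3My<1$,
\begin{align}
0&\le\frac V{y^2}-(1-2My)\le\frac{k\delta}3,\label{st1}\\
0&\le-\ln(ry)\le\frac{k\delta}{4(1-k)(1-k^3)} .\label{st2}
\end{align}
\end{proposition}

\pf Let
\begin{equation}
E(y)=V-y^2+2My^3=6\int_0^y(M-m)\,\tilde y^2d\tilde y .
\end{equation}
Lemma~\ref{l:m} gives $1/(3M)\le y_\ph$. Since $V\le b_c^{-2}$, we obtain $E(1/(3M))\le\delta/(27M^2)$. The function $M-m$ is nonnegative and nondecreasing, and hence so is $E/y^3$. This yields Eq.~(\ref{st1}).

Keeping only the part of the integral for $E(1/(3M))$ that lies beyond $y$ gives $M-m(y)\le M\delta/[2(1-k^3)]$. By Eqs.~(\ref{eta}) and (\ref{ry}),
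\begin{equation}
0\le-\frac d{dy}\ln(ry)\le\frac\eta{V_y}=\frac{-3y\,m_y}{2(1-3my)} .
\end{equation}
Integration from 0 bounds $-\ln(ry)$ by $k\,[M-m(y)]/[2M(1-k)]$, and Eq.~(\ref{st2}) follows. \epf

\section{Systematic Sensitivity}
\label{s:sys}

\subsection{Observers and Sources at Finite Distances}

BHV labels pixels by $b$ and places the observer and the source sphere at finite radii \cite{berens}. Astrophysical emitters also lie close to the hole. Let $y_1\le y_2$ be the values of $y$ at the observer and the source, in either order, with $0<y_2<1/(3M)$. The upper bound holds if both radii exceed $3M$. If $\rho+P_r=0$ outside the inner radius, as in vacuum, the $y_i$ are the inverse areal radii. Otherwise the fit below must use the effective radii $1/y_i$.

For $p^2>V(y_2)$, put $g=(p^2-V)^{-1/2}$. For a ray that turns, put also $\tau(a)=T-\int_0^ag\,dy$. The sweep between the two spheres is
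\begin{equation}
\psi=\begin{cases}\int_{y_1}^{y_2}g\,dy&\text{(direct ray, }y_1<y_2\text{)},\\[2pt]
\tau(y_1)+\tau(y_2)&\text{(turning ray, }b>b_c\text{)}.\end{cases}
\end{equation}
A subscript $\mu$ denotes the same quantities for $V_\mu=y^2-2\mu y^3$. A {\it fitted mass} is a value $\mu$ for which the Schwarzschild ray of the same type and the same $b$ has $\psi_\mu=\psi$. For turning rays, $\psi_\mu$ is the map that BHV implements. We shall use
\begin{equation}
V-V_\mu=2y^3\,[\mu-\bar m(y)],\quad \bar m(y)=\frac3{y^3}\int_0^ym\,\tilde y^2d\tilde y .
\label{cross}
\end{equation}
The average $\bar m$ is nonincreasing and satisfies $m\le\bar m\le M$. Write $\bar M=\bar m(y_2)$.

\begin{theorem}\label{t:finite}
In an admissible spacetime the following hold.

{\rm(a)} Each direct ray has a unique fitted mass in $[\bar M,M]$. It is a nonincreasing function of $\psi$.

{\rm(b)} Each turning ray has at most one fitted mass. It has one whenever $\psi$ exceeds the sweep of the mass-$M$ ray tangent to the inner sphere. These masses lie in $[\Msh,\bar M]$ and are nondecreasing in $b$. If two of them agree, the metric is Schwarzschild outside the deeper turning point.
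\end{theorem}

\noindent{\it Proof of (a).} On $[0,y_2]$ we have $V_M\le V\le V_{\bar M}<p^2$. Also $\partial_\mu\psi_\mu<0$. So a unique fit exists in $[\bar M,M]$.

At the fit, $g-g_\mu$ has zero integral over $[y_1,y_2]$. By Eq.~(\ref{cross}), it is nonpositive before some point $y_*$ and nonnegative after it. The function $g_\mu$ increases, since $3\mu y_2<1$. By convexity of the cube,
\begin{equation}
\int(g^3-g_\mu^3)\,dy\ge3\int\big[g_\mu^2-g_\mu^2(y_*)\big](g-g_\mu)\,dy\ge0 .
\end{equation}
Since $d\psi/dp=-p\int g^3dy<0$, this says $d\psi/dp\le\partial_p\psi_\mu$. Implicit differentiation gives $d\mu/dp\ge0$, and so $d\mu/d\psi\le0$.

\medskip
\noindent{\it Proof of (b). Existence.} Note that $p^2>V_M(y_2)>y_2^2/3$. The Schwarzschild ray therefore crosses $y_2$ and turns exactly when
\begin{equation}
\max\{0,\mu_-\}<\mu<\frac1{\sqrt{27}\,p},
\end{equation}
where $V_{\mu_-}(y_2)=p^2$ and $\mu_-<M$. On this interval $\partial_\mu\psi_\mu>0$, and $\psi_\mu$ diverges at the upper end.

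If $\mu<\cM(b)$, then $T>T_\mu$. By Lemma~\ref{l:W}, the actual ray reaches each $y_i$ no later than the ray of mass $\cM(b)$, which in turn reaches it no later than the ray of mass $\mu$. Hence $\psi>\psi_\mu$. So every fit obeys $\mu\ge\cM(b)\ge\Msh$, and a fit exists if $\mu_-\le0$.

If $\mu_->0$, then as $\mu\downarrow\mu_-$ the sweep $\psi_\mu$ tends to $\int_{y_1}^{y_2}[V_{\mu_-}(y_2)-V_{\mu_-}(y)]^{-1/2}dy$. This does not exceed the same integral for mass $M$, which proves the existence claim.

{\it Upper bound.} Suppose a fit has $\mu>\bar M$, and let $y_*$ be the largest zero of $V-V_\mu$ in $[0,y_2]$. Before $y_*$ we have $V\le V_\mu$. Beyond it, $V>V_\mu$ and $m<\mu$.

Start the actual ray $y$ and the Schwarzschild ray $z$ together at $y_*$, where their slopes agree. While both move inward, Eq.~(\ref{energy}) gives $y\le z$, and Eq.~(\ref{Wp}) then gives $W<0$. Since $z'=0\le y'$ would give $W\ge0$, the actual ray turns first. That is, $\tau(y_*)<\tau_\mu(y_*)$.

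The function $\tau-\tau_\mu$ has derivative $g_\mu-g$, so its maximum on $[0,y_2]$ is at $y_*$. Hence $\psi<\psi_\mu$, a contradiction. Thus $\mu\le\bar M$, and $g\le g_\mu$ on $[0,y_2]$.

{\it Monotonicity.} Theorem~\ref{t:main}, the convexity of $\Phi$, and $\cM\le\mu$ give
\begin{equation}
2\,\frac{dT}{dp}\le\cM\,\Phi'(\cM p)\le\mu\,\Phi'(\mu p).
\label{conv}
\end{equation}
Therefore, at a fit,
\begin{equation}
\frac{d\psi}{dp}=2\frac{dT}{dp}+p\sum_{i=1,2}\int_0^{y_i}g^3dy\ \le\ \partial_p\psi_\mu .
\end{equation}
So $d\mu/dp\le0$ on the open set where the fit exists.

To compare any two fits, suppose that $p_1<p_2$ and $\mu_1\le\mu_2$. On $[p_1,p_2]$ the ray of mass $\mu_1$ is of turning type. We may therefore define $\tilde\mu(p)\ge\mu_1$ by $\psi_{\tilde\mu}=\max\{\psi,\psi_{\mu_1}\}$. This continuous function starts at $\mu_1$ and is nonincreasing wherever it exceeds $\mu_1$. It is thus constant, and $\mu_2=\mu_1$.

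{\it Rigidity.} In this case the fit just below $p_2$ is at least $\mu_2$ and at most $\tilde\mu=\mu_2$, so it is constant. Equality then holds in Eq.~(\ref{conv}) at $p_2$, which forces $I(1/p_2)=0$. The proof of Corollary~\ref{c:rigid} applies. \epf

\subsection{Violation of the Energy Condition}

The NEC cannot be omitted. For $N=1$ and $f=1-2M/r+q/r^2$, one has $m=M-2qy/3$ and $\eta=2qy^2$. Equation~(\ref{weak}) gives
\begin{equation}
\cM(b)=M-\frac{3\pi q}{16\,b}+O(b^{-2}).
\end{equation}
The lensing mass increases for the Reissner--Nordstr\"om sign $q>0$. It decreases at large $b$ for $q<0$, where the NEC fails.

\section{Conclusions and Summary}
\label{s:end}

The probes of a Schwarzschild mass triangulation are values of a single function $\cM(b)$, and the NEC makes that function monotone. Two measured values bracket the lens map between them and bound the null energy along the intervening rays. If they are equal, the exterior is Schwarzschild. If they occur in the wrong order, no static, spherical, asymptotically flat metric obeying the NEC can explain the images. The same theorem gives sharp lower bounds on the radius and the magnification of the images of each order, in terms of the shadow size alone.

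These tests require the sweep angle of each image, and hence the position of its source. The proofs rely on spherical symmetry, and we have not addressed rotation. Whether masses fitted to Kerr images obey a similar ordering remains open.

\begin{thebibliography}{99}
\bibitem{darwin} C. Darwin, Proc. R. Soc. Lond. A {\bf 249}, 180 (1959).
\bibitem{bozza} V. Bozza, Phys. Rev. D {\bf 66}, 103001 (2002).
\bibitem{eht} Event Horizon Telescope Collaboration, Astrophys. J. Lett. {\bf 875}, L1 (2019).
\bibitem{bhex} M. D. Johnson {\it et al.}, Proc. SPIE {\bf 13092}, 130922D (2024), arXiv:2406.12917.
\bibitem{berens} R. Berens, D. O. Chang, T. Gravely, and A. Lupsasca, ``Black Hole Vision: An Interactive iOS Application for Visualizing Black Holes,'' arXiv:2603.05810.
\bibitem{burko} L. M. Burko, ``Quantitative Black Hole Imaging Laboratory with the Black Hole Vision App: I. Schwarzschild Spacetime,'' arXiv:2605.21887.
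\bibitem{hod} S. Hod, Phys. Lett. B {\bf 727}, 345 (2013).
\bibitem{cgp} M. Cveti\v c, G. W. Gibbons, and C. N. Pope, Phys. Rev. D {\bf 94}, 106005 (2016).
\bibitem{lulyu} H. L\"u and H.-D. Lyu, ``On the Size of a Black Hole: The Schwarzschild is the Biggest,'' arXiv:1911.02019.
\bibitem{yanglu} R.-Q. Yang and H. L\"u, Eur. Phys. J. C {\bf 80}, 949 (2020), arXiv:2001.00027.
\bibitem{gallo} E. Gallo and T. M\"adler, ``Bounds for Lyapunov exponent of circular light orbits in black holes,'' arXiv:2412.10328.
\bibitem{walia} R. Kumar Walia, B. Georgiev, and C.-k. Chan, ``Universal Bounds on Black Hole Observables Imposed by Energy Conditions,'' arXiv:2607.11840.
\bibitem{fusong} J. Fu and Y. Song, arXiv:2606.27795.
\bibitem{leegwak} H. Lee and B. Gwak, ``Matter Induced Bounds: Photon Ring, Lyapunov Exponent, Induced Temperature,'' arXiv:2610.30736.
\bibitem{wielgus} M. Wielgus, Phys. Rev. D {\bf 104}, 124058 (2021).
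\bibitem{kocherlakota} P. Kocherlakota, L. Rezzolla, R. Roy, and M. Wielgus, Mon. Not. R. Astron. Soc. {\bf 531}, 3606 (2024).
\bibitem{sef} P. Schneider, J. Ehlers, and E. E. Falco, {\it Gravitational Lenses} (Springer, Berlin, 1992).
\bibitem{sasaki} T. Sasaki and H. Suzuki, ``Bending of Light and Inhomogeneous Picard-Fuchs Equation,'' arXiv:2009.03713.
\bibitem{swanson} C. A. Swanson, {\it Comparison and Oscillation Theory of Linear Differential Equations} (Academic Press, New York, 1968).
\end{thebibliography}

\end{document}
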